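\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{model}{Model}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vz}{\mathbf{v}^0}
\newcommand{\vo}{\mathbf{v}^1}

\title[A short proof of the accessibility threshold]
{A short proof of the threshold for accessible paths in the house of cards model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the all-zeroes node of the directed $n$-dimensional hypercube fitness
$\alpha$, the all-ones node fitness $1$, and the other nodes independent
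uniform fitnesses in $[0,1]$. Hegarty and Martinsson proved that the existence
of a path of increasing fitness between these two nodes has a sharp threshold
at $\alpha=\frac{\ln n}{n}$, with a window of width $O(1/n)$. We derive their
theorem from one application of Chebyshev's inequality. We count only those
paths whose first and last interior nodes have fitnesses in two short
intervals, and we bound the contribution of a pair of paths by a product over
the stretches on which they differ. The proof needs no enumeration of
permutations by components, no Stirling estimates and no bootstrapping. The
same variance bound yields their concentration result for the number of
accessible paths. We also give a short proof of their theorem on the rough
Mount Fuji model.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Notation}

The directed hypercube $\Q_n$ has node set $\{0,1\}^n$, and an edge from $u$ to
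$v$ whenever $v$ arises from $u$ by turning a single zero into a one. The
\emph{level} of a node is its number of ones. We put $\vz=(0,\dots,0)$ and
$\vo=(1,\dots,1)$, and call all other nodes \emph{interior}. A \emph{path}
always means one of the $n!$ directed paths
\[
\vz=v_0\to v_1\to\cdots\to v_n=\vo .
\]
Thus $v_k$ is on level $k$. The symbols $O$ and $\sim$ refer to the limit
$n\to\infty$.

\section{Introduction}

A fitness landscape is a function $f\colon\Q_n\to\mathbb{R}$. Nodes stand for
genotypes and edges for mutations, and under strong selection a population can
follow an edge only if its fitness goes up. See \cite{Kr} for a survey of the
biological background.

\begin{definition}
A path is \emph{accessible} if $f(v_0)<f(v_1)<\cdots<f(v_n)$. The number of
accessible paths is denoted by $X$.
\end{definition}

We consider three random landscapes, in the form in which Hegarty and
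Martinsson \cite{HM} studied them. The first goes back to Kingman \cite{Ki} and
to Kauffman and Levin \cite{KL}.

\begin{model}[House of cards (HoC)]
Here $f(\vo)=1$, and all other fitnesses are independent and uniform on
$[0,1]$.
\end{model}

\begin{model}[$\alpha$-Constrained house of cards ($\alpha$-HoC)]
This is HoC with $f(\vz)$ fixed at a value $\alpha\in[0,1]$.
\end{model}

\begin{model}[Rough Mount Fuji (RMF)]
A node $v$ on level $k$ has fitness $k\theta_n+\eta(v)$, where $\theta_n>0$ and
the $\eta(v)$ are independent, with a common distribution that does not depend
on $n$.
\end{model}

Write $P(n,\alpha)$ for $\PP(X>0)$ in $\alpha$-HoC. This is nonincreasing in
$\alpha$, and we extend it to be constant on $\alpha\le0$ and on $\alpha\ge1$.
Our purpose is to give a short proof of the main theorem of \cite{HM}:

\begin{theorem}[Hegarty and Martinsson]\label{thm:main}
If $\varepsilon_n>0$ and $n\varepsilon_n\to\infty$, then
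\begin{equation}\label{eq:below}
P\Bigl(n,\frac{\ln n}{n}-\varepsilon_n\Bigr)\to1
\end{equation}
and
\begin{equation}\label{eq:above}
P\Bigl(n,\frac{\ln n}{n}+\varepsilon_n\Bigr)\to0 .
\end{equation}
\end{theorem}

All the difficulty is in \eqref{eq:below}. The proof in \cite{HM} has three
stages. Pairs of paths are sorted by their number of common nodes, which calls
for sharp bounds on the number of permutations with a given number of
components. These bounds are then summed to give $\E[X^2]\sim4\E[X]^2$, so that
an accessible path exists with probability at least $\frac14-o(1)$. Finally, an
iterated argument with subcubes raises $\frac14$ to $1$.

Later work has refined or extended the theorem. Berestycki, Brunet and Shi
\cite{BBS} found the limit law of $X/n$ when $\alpha$ is a constant multiple of
$1/n$, which is well below the threshold. Eide, G\"osgens and Pra{\l}at
\cite{EGP} found the limit law when the labels sit on the edges. Martinsson
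\cite{M1} and Li \cite{Li} treated the undirected hypercube. Schmiegelt and
Krug \cite{SK} located the threshold to within $O(1/n)$ for a large class of
Cartesian power graphs, in the weaker sense that the probability passes from
zero to a positive value.

Our proof, in Section~\ref{sec:hoc}, rests on two observations. First, the
conditional probability that one path is accessible, given that another is, is
at most a product with one factor for each stretch on which the two differ. The
sum over all overlap patterns is therefore controlled by a sum over single
stretches, whose terms decay geometrically. Second, the factor $4$ disappears
if we count only paths for which $f(v_1)$ is near $\alpha$, $f(v_{n-1})$ is
near $1$, and the other interior fitnesses avoid those two ranges. Chebyshev's
inequality then gives \eqref{eq:below} directly.

Both observations have antecedents. Describing other paths by the arcs along
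which they leave a fixed one is the method of Martinsson \cite{M2} and of
\cite{SK}, where it is used to bound a logarithmic moment. Fill and Pemantle
\cite{FP} reduced the variance in oriented percolation by conditioning near the
two corners. Kistler, Schertzer and Schmidt \cite{KSS} treat the first and last
steps separately in first-passage percolation, and fitness windows on levels
$1$ and $n-1$ appear in the bootstrap of \cite[Proposition 2.18]{HM}. What
appears to be new here is the combination of the product bound
\eqref{eq:pair} with windows built into the random variable, which reduces the
whole theorem to one elementary variance estimate. We use no result from any of
these papers.

The asymptotics for HoC follow just as in \cite{HM}:

\begin{corollary}[{\cite[Corollary 1.3]{HM}}]
In the HoC model, $\PP(X>0)\sim\frac{\ln n}{n}$.
\end{corollary}

\begin{proof}
We have $\PP(X>0)=\int_0^1P(n,\alpha)\,d\alpha$. With
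$a=(\ln n-\sqrt{\ln n})/n$, this is at least $aP(n,a)\sim\frac{\ln n}{n}$. With
$b=\frac{\ln n}{n}$, the first moment formula \eqref{eq:EX} below shows that it
is at most $b+\int_b^1n(1-\alpha)^{n-1}d\alpha\le b+\frac1n$.
\end{proof}

Our variance estimate also gives the concentration result of \cite{HM} without
any further tools; see Section~\ref{sec:conc}.

\begin{corollary}[{\cite[Corollary 1.4]{HM}}]\label{cor:conc}
Consider $\alpha$-HoC with $\alpha=\frac{\ln n}{n}-\varepsilon_n\ge0$ and
$n\varepsilon_n\to\infty$. For every sequence $w_n\to\infty$,
\[
\PP\bigl(\E[X]/w_n\le X\le w_n\E[X]\bigr)\to1 .
\]
\end{corollary}

The second theorem of \cite{HM} was deduced there from the same bounds on
permutations. In Section~\ref{sec:rmf} we show that it does not need them
either.

\begin{theorem}[{\cite[Theorem 1.5]{HM}}]\label{thm:rmf}
In the RMF model, suppose that the $\eta(v)$ have a density $g$ such that
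$\{x:g(x)\ne0\}$ is an interval on which $g$ is continuous. If
$n\theta_n\to\infty$, then $\PP(X>0)\to1$.
\end{theorem}

\section{Proofs for the HoC models}\label{sec:hoc}

We work in $\alpha$-HoC. The probability that $k$ independent uniform variables
all lie in a given subinterval of $[0,1]$ of length $x$, and come in a given
order, is $x^k/k!$. In particular,
\begin{equation}\label{eq:EX}
\E[X]=n!\,\frac{(1-\alpha)^{n-1}}{(n-1)!}=n(1-\alpha)^{n-1}.
\end{equation}

To define the paths that we shall count, let $\delta$ be a parameter with
\begin{equation}\label{eq:assume}
\delta\ge\frac1n\qquad\text{and}\qquad\beta:=1-\alpha-2\delta\ge\frac34 .
\end{equation}
Note that this forces $\delta\le\frac18$ and $n\ge8$.

\begin{definition}
A path is \emph{good} if
\[
\alpha<f(v_1)<\alpha+\delta<f(v_2)<\cdots<f(v_{n-2})<1-\delta<f(v_{n-1})<1 .
\]
\end{definition}

Call levels $1$ and $n-1$ \emph{outer}, and call the $m:=n-3$ levels between
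them \emph{middle}. Let $Y_i$ indicate that the path $i$ is good, and put
$Y=\sum_iY_i$. Then $Y\le X$, and
\begin{equation}\label{eq:mu}
\mu:=\E[Y]=n!\,\frac{\delta^2\beta^m}{m!}=n(n-1)(n-2)\,\delta^2\beta^m .
\end{equation}

\subsection{Pairs of paths}

Given two paths, split the set of levels on which they visit different nodes
into maximal intervals of consecutive integers. We call these intervals the
\emph{detours} of the pair. For $0\le r\le m$, define
\begin{equation}\label{eq:q}
q_r:=\frac{(2r)!\,m!}{r!\,(m+r)!}
=\prod_{t=1}^{r}\frac{r+t}{m+t}
=\prod_{t=r+1}^{m}\frac{t}{r+t}.
\end{equation}

\begin{proposition}\label{prop:pair}
Suppose that the paths $i$ and $j$ have $k\ge0$ detours, of which the $a$th
consists of $r_a$ middle levels and $s_a$ outer levels. Then
\begin{equation}\label{eq:pair}
\E[Y_iY_j]\le\E[Y_i]\prod_{a=1}^k\delta^{s_a}\beta^{r_a}\frac{q_{r_a}}{r_a!}.
\end{equation}
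\end{proposition}

\begin{proof}
Let $R=\sum_ar_a$ and $S=\sum_as_a$. Together the paths contain $2+S$ outer
nodes and $m+R$ middle nodes. All of these have fitness in the required ranges
with probability $\delta^{2+S}\beta^{m+R}$, and given this, the $(m+R)!$
rankings of the middle nodes by fitness are equally likely.

Any two detours are separated by a common middle node. So, in a ranking that
increases along both paths, the only freedom is how to interleave the two
chains of $r_a$ middle nodes within each detour. Hence
\[
\E[Y_iY_j]=\frac{\delta^{2+S}\beta^{m+R}}{(m+R)!}\prod_{a=1}^k\binom{2r_a}{r_a}
=\E[Y_i]\,\frac{m!}{(m+R)!}\prod_{a=1}^k
\delta^{s_a}\beta^{r_a}\binom{2r_a}{r_a}.
\]
Cut the product $(m+1)\cdots(m+R)$ into consecutive blocks of $r_1,\dots,r_k$
factors. The $a$th block is at least $(m+1)\cdots(m+r_a)$, so
\[
\frac{m!}{(m+R)!}\le\prod_{a=1}^k\frac{m!}{(m+r_a)!},
\]
which gives \eqref{eq:pair}.
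\end{proof}

\subsection{Bounding $\Var(Y)$}

\begin{proposition}\label{prop:var}
There is an absolute constant $C$ such that, whenever \eqref{eq:assume} holds,
\[
\frac{\Var(Y)}{\mu^2}\le C\Bigl(\frac1\mu+\frac1{n\delta}\Bigr).
\]
\end{proposition}

\begin{proof}
If $i$ and $j$ share no interior node, then $Y_i$ and $Y_j$ are independent.
For every other pair, the detours form a family of disjoint \emph{proper}
subintervals of $\{1,\dots,n-1\}$, the family being empty if $i=j$. To a
nonempty proper subinterval $I$ with $r$ middle levels and $s\in\{0,1\}$ outer
levels, assign the weight
\[
w(I)=(r+s+1)!\;\delta^s\beta^r\frac{q_r}{r!}.
\]
Once $i$ and the detours are given, $j$ can cross the detour $I$ in at most
$(r+s+1)!$ ways, since it must flip a prescribed set of $r+s+1$ coordinates.
Proposition~\ref{prop:pair} therefore gives
\[
\Var(Y)\le\mu\sum_{\mathcal F}\prod_{I\in\mathcal F}w(I),
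\]
where $\mathcal F$ runs over all families of disjoint intervals of this kind.

Call $I$ \emph{short} if $r\le m/2$ and \emph{long} otherwise. Let $S_1$ and
$S_2$ be the total weights of the short and of the long intervals. A disjoint
family has at most one long member, so
\begin{equation}\label{eq:exp}
\Var(Y)\le\mu\,(1+S_2)\prod_{I\text{ short}}\bigl(1+w(I)\bigr)
\le\mu\,(1+S_2)\,e^{S_1}.
\end{equation}

It remains to bound $S_1$ and $S_2$. The intervals with $r=0$ are $\{1\}$ and
$\{n-1\}$, of total weight $4\delta\le1$. For $1\le r\le m$ there are $m-r+1$
intervals with $s=0$ and two with $s=1$, of total weight
\begin{equation}\label{eq:W}
W_r=\bigl[m-r+1+2\delta(r+2)\bigr](r+1)\,\beta^rq_r .
\end{equation}

Suppose that $1\le r\le m/2$. Each factor of the first product in \eqref{eq:q}
is at most $\frac{2r}{m+r}\le\frac23$. Keeping the factor with $t=1$, we get
$q_r\le\frac{r+1}{m+1}(\frac23)^{r-1}$. Since $\delta\le\frac18$, the bracket
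in \eqref{eq:W} is at most $m+1$. Thus
\begin{equation}\label{eq:S1}
S_1\le1+\sum_{r\ge1}(r+1)^2\Bigl(\frac23\Bigr)^{r-1}=67 .
\end{equation}

Suppose instead that $r=m-l>m/2$. Each of the $l$ factors of the second product
in \eqref{eq:q} is at most $\frac{m}{m+r}\le\frac23$. As $\beta\ge\frac34$, we
get $\beta^rq_r\le\beta^m(\frac89)^l$. Since $n\delta\ge1$, the bracket in
\eqref{eq:W} is at most $l+1+2n\delta\le(l+3)n\delta$. Also $r+1\le n-2$. Thus,
by \eqref{eq:mu},
\begin{equation}\label{eq:S2}
S_2\le n(n-2)\,\delta\beta^m\sum_{l\ge0}(l+3)\Bigl(\frac89\Bigr)^l
=\frac{99\,\mu}{(n-1)\delta}.
\end{equation}
Now insert \eqref{eq:S1} and \eqref{eq:S2} into \eqref{eq:exp}.
\end{proof}

\begin{remark}
The purpose of the two windows is visible in \eqref{eq:S2}. Each outer level
contributes a factor of about $n\delta$ to $\mu$, but a proper interval
contains at most one outer level. This is why $S_2$ is smaller than $\mu$ by a
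factor of order $n\delta$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

For \eqref{eq:above}, let $\alpha=\frac{\ln n}{n}+\varepsilon_n$ and $n\ge2$.
If $\alpha\ge1$, then $P(n,\alpha)=0$. Otherwise \eqref{eq:EX} gives
\[
P(n,\alpha)\le ne^{-(n-1)\alpha}=n^{1/n}e^{-(n-1)\varepsilon_n},
\]
and the right-hand side tends to $0$.

For \eqref{eq:below}, replacing $\varepsilon_n$ by
$\min(\varepsilon_n,\frac{\ln n}{n})$ affects neither the hypothesis nor the
probability, so we may assume that $\alpha=\frac{\ln n}{n}-\varepsilon_n\ge0$.
Take $\delta=\varepsilon_n/2$. Then $\beta=1-\frac{\ln n}{n}$, and
\eqref{eq:assume} holds for large $n$. Moreover $\beta^m\sim1/n$, so
$\mu\sim(n\delta)^2$. By Chebyshev's inequality and
Proposition~\ref{prop:var},
\[
1-P(n,\alpha)\le\PP(Y=0)\le\frac{\Var(Y)}{\mu^2}
=O\Bigl(\frac1{n\varepsilon_n}\Bigr),
\]
which tends to $0$. \qed

\subsection{Proof of Corollary \ref{cor:conc}}\label{sec:conc}

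By Markov's inequality, $\PP(X>w_n\E[X])\le1/w_n$. For the other tail, fix
$x\ge1$ and take $\delta=x/n$, so that \eqref{eq:assume} holds for large $n$.
Since $\alpha\to0$,
\[
\frac{\mu}{\E[X]}=\frac{(n-1)(n-2)\delta^2}{(1-\alpha)^2}
\Bigl(1-\frac{2\delta}{1-\alpha}\Bigr)^{n-3}\longrightarrow x^2e^{-2x}>0 .
\]
As $\E[X]\sim e^{n\varepsilon_n}\to\infty$, it follows that $\mu\to\infty$, and
that $\E[X]/w_n\le\mu/2$ for large $n$. Using $X\ge Y$, Chebyshev's inequality
and Proposition~\ref{prop:var}, we obtain
\[
\limsup_{n\to\infty}\PP\bigl(X<\E[X]/w_n\bigr)
\le\limsup_{n\to\infty}\PP(Y<\mu/2)\le\frac{4C}{x}.
\]
Finally, let $x\to\infty$. \qed

\section{Proofs for the RMF model}\label{sec:rmf}

We follow \cite{HM} in comparing the model with site percolation. The
simplification is in the percolation estimate, where a crude count of overlaps
is enough.

\begin{proposition}\label{prop:perc}
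Let the interior nodes of $\Q_n$ be open independently, each with probability
at least $p$, where $np>4e$. Then, with probability at least $1-\frac{4e}{np}$,
some path has all its interior nodes open.
\end{proposition}

\begin{proof}
By monotonicity we may assume that each node is open with probability exactly
$p$. Let $Z$ count the paths whose interior nodes are all open. Fix a path $i$,
and let $K_j$ be the number of interior nodes that it shares with the path $j$.
If $K_j=k$, the common nodes cut $j$ into $k+1$ pieces, and a piece of $d$ steps
between given nodes can be chosen in at most $d!$ ways. So the number of such
$j$ is at most
\[
A(n,k):=\sum_{\substack{d_0,\dots,d_k\ge1\\ d_0+\cdots+d_k=n}}d_0!\cdots d_k! .
\]
For $N\ge2$ we have $\sum_{d=1}^{N-1}d!\,(N-d)!\le4(N-1)!$, because the terms
with $d\in\{1,N-1\}$ equal $(N-1)!$ and each other term is at most $2(N-2)!$.
Applying this with $N=d_{k-1}+d_k$ gives $A(n,k)\le4A(n-1,k-1)$ for $k\ge1$,
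and hence $A(n,k)\le4^k(n-k)!$. Also $n!/(n-k)!\ge(n!)^{k/n}\ge(n/e)^k$.
Therefore
\[
\frac{\E[Z^2]}{\E[Z]^2}=\frac1{n!}\sum_jp^{-K_j}
\le\sum_{k\ge0}\Bigl(\frac{4e}{np}\Bigr)^k=\Bigl(1-\frac{4e}{np}\Bigr)^{-1}.
\]
The claim follows, since $\PP(Z>0)\ge\E[Z]^2/\E[Z^2]$ by the Cauchy--Schwarz
inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rmf}]
Given $\gamma\in(0,1)$, choose a compact interval $J\subseteq\{g\ne0\}$ with
$\int_Jg>1-\gamma$. Let $L>0$ be its length and let $c=\min_Jg>0$. With
probability at least $(1-\gamma)^2$, both $z_0:=\eta(\vz)$ and $z_n:=\eta(\vo)$
lie in $J$. Condition on any such pair of values.

Put $h=\min(\theta_n/4,L)$. For $0<k<n$, let $z_k=z_0+\frac kn(z_n-z_0)$, and
choose an interval $J_k\subseteq J$ of length $h$ that contains $z_k$. Declare
a node $v$ on level $k$ open if $\eta(v)\in J_k$. The interior nodes are open
independently, each with probability at least $ch$, and $nch\to\infty$. By
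Proposition~\ref{prop:perc}, some path has all its interior nodes open with
probability tending to $1$, uniformly in $z_0$ and $z_n$. On such a path
$|\eta(v_k)-z_k|\le h$ for $0\le k\le n$, so for $1\le k\le n$,
\[
f(v_k)-f(v_{k-1})\ge\theta_n-2h-\frac Ln\ge\frac{\theta_n}{2}-\frac Ln .
\]
This is positive for large $n$. Hence $\liminf_n\PP(X>0)\ge(1-\gamma)^2$, and
$\gamma$ was arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS}
J.~Berestycki, \'E.~Brunet and Z.~Shi,
The number of accessible paths in the hypercube,
\emph{Bernoulli} \textbf{22} (2016), 653--680.

\bibitem{EGP}
A.~Eide, M.~G\"osgens and P.~Pra{\l}at,
Direct paths in the temporal hypercube,
arXiv:2509.18931.

\bibitem{FP}
J.~A.~Fill and R.~Pemantle,
Percolation, first-passage percolation and covering times for Richardson's
model on the $n$-cube,
\emph{Ann. Appl. Probab.} \textbf{3} (1993), 593--629.

\bibitem{HM}
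P.~Hegarty and A.~Martinsson,
On the existence of accessible paths in various models of fitness landscapes,
\emph{Ann. Appl. Probab.} \textbf{24} (2014), 1375--1395.

\bibitem{KL}
S.~Kauffman and S.~Levin,
Towards a general theory of adaptive walks on rugged landscapes,
\emph{J. Theoret. Biol.} \textbf{128} (1987), 11--45.

\bibitem{Ki}
J.~F.~C.~Kingman,
A simple model for the balance between selection and mutation,
\emph{J. Appl. Probab.} \textbf{15} (1978), 1--12.

\bibitem{KSS}
N.~Kistler, A.~Schertzer and M.~A.~Schmidt,
First passage percolation in the mean field limit,
arXiv:1804.03117.

\bibitem{Kr}
J.~Krug,
Accessibility percolation in random fitness landscapes,
arXiv:1903.11913.

\bibitem{Li}
L.~Li,
Phase transition for accessibility percolation on hypercubes,
arXiv:1502.07642.

\bibitem{M1}
A.~Martinsson,
Accessibility percolation and first-passage site percolation on the unoriented
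binary hypercube,
arXiv:1501.02206.

\bibitem{M2}
A.~Martinsson,
First-passage percolation on Cartesian power graphs,
arXiv:1506.08564.

\bibitem{SK}
B.~Schmiegelt and J.~Krug,
Accessibility percolation on Cartesian power graphs,
arXiv:1912.07925.

\end{thebibliography}

\end{document}
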